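\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conj}{Conjecture}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{prob}{Problem}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ex}{ex}

\begin{document}

\title{\bf The inverse Tur\'an problem for paths:\\
Proving two conjectures of Gy\H{o}ri, Salia, Tompkins and Zamora}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse Tur\'an number $\ex^{-1}(k,F)$ is the largest size of a graph in which any $k$ edges contain a copy of $F$. We prove that for the path $P_\ell$ with $\ell\ge3$ edges it equals $k^2/(2\lfloor\ell/2\rfloor\lfloor(\ell-1)/2\rfloor)+O(k)$. This confirms two conjectures of Gy\H{o}ri, Salia, Tompkins and Zamora, which were known for $\ell\le5$. For every odd $\ell$ we determine the inverse Tur\'an number up to an additive constant. For $\ell=4$ and large $k$ we show that it is exactly $\lfloor k^2/4\rfloor$, and we find all extremal graphs. The proofs pass to a core in which every small path-free subgraph has a large degree sum, and describe such cores by means of a weighted Tur\'an inequality. The same reduction shows that complete multipartite graphs are asymptotically extremal for every tree other than a star.
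\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. The order and size of $G$ are $v(G)$ and $e(G)$. The degree of a vertex $v$ is $d(v)$, and $d_X(v)$ counts its neighbors in a set $X$. The path with $\ell$ \emph{edges} is denoted by $P_\ell$. Host graphs are assumed to have no isolated vertices.

Let $\ex(G,F)$ be the largest size of an $F$-free subgraph of $G$. The classical Tur\'an problem takes $G=K_n$. For paths it was solved asymptotically by Erd\H{o}s and Gallai \cite{EG} and exactly by Faudree and Schelp \cite{FS}: if $n=q\ell+r$ with $0\le r<\ell$, then
\begin{equation}\label{eq:g}
\ex(K_n,P_\ell)=g_\ell(n):=q\binom{\ell}{2}+\binom r2 .
\end{equation}

One may instead prescribe only the size of the host, and ask which host is best at forcing $F$. This question was studied by Foucaud, Krivelevich and Perarnau \cite{FKP} and by Conlon, Fox and Sudakov \cite{CFS}. Briggs and Cox \cite{BC} expressed it through the \emph{inverse Tur\'an number}
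\[
\ex^{-1}(k,F):=\sup\{e(G):\ex(G,F)<k\}.
\]
Its asymptotic value is known for all non-bipartite $F$ \cite{BC,FKP}, and its order of magnitude is known for complete bipartite $F$ \cite{CFS}. For large $k$ it is infinite exactly when $F$ is a star or a matching \cite{BC}.

For paths, Briggs and Cox settled the case of $P_3$, where cliques with pendant edges are extremal. They noticed that complete bipartite hosts beat complete hosts for $P_4$, and made a conjecture about that case. Gy\H{o}ri, Salia, Tompkins and Zamora \cite{GSTZ} confirmed it asymptotically and also treated $P_5$, proving that
\[
\ex^{-1}(k,P_4)=\frac{k^2}4+O(k^{3/2})\qquad\text{and}\qquad \ex^{-1}(k,P_5)=\frac{k^2}8+O(k).
\]
Both proofs go through a list of small subgraphs. For longer paths they predicted an answer that depends on the parity of the length.

\begin{conj}[\cite{GSTZ}]\label{conj1}
For every $t\ge1$, complete graphs are asymptotically extremal for $P_{2t+1}$. That is, $\ex^{-1}(k,P_{2t+1})=\frac{k^2}{2t^2}+o(k^2)$.
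\end{conj}

\begin{conj}[\cite{GSTZ}]\label{conj2}
For every $t\ge2$, balanced complete $t$-partite graphs are asymptotically extremal for $P_{2t}$. That is, $\ex^{-1}(k,P_{2t})=\frac{k^2}{2t(t-1)}+o(k^2)$.
\end{conj}

To our knowledge, no path of length at least six had been settled. The even case is the harder one. A host denser than the $t$-partite Tur\'an graph has fewer vertices for its size, and one must show that its dense subgraphs of order $2t$ make up for this. When a few dominating vertices are added to the Tur\'an graph, the two effects cancel to first order.

Our first theorem proves both conjectures with a linear error term.

\begin{theorem}\label{thm1}
Let $\ell\ge3$, $s=\lfloor(\ell-1)/2\rfloor$ and $t=\lfloor\ell/2\rfloor$. There is a constant $C_\ell$ such that every graph with $m$ edges has a $P_\ell$-free subgraph with at least $\sqrt{2stm}-C_\ell$ edges. Moreover,
\[
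\ex^{-1}(k,P_\ell)=\frac{k^2}{2st}+O_\ell(k).
\]
\end{theorem}

For odd lengths and for length four we obtain more.

\begin{theorem}\label{thm2}
Let $t\ge1$, and let $\nu$ be the larger of $\lceil k/t\rceil$ and $\max\{n:g_{2t+1}(n)<k\}$. Then
\[
\ex^{-1}(k,P_{2t+1})=\binom{\nu}{2}+O_t(1).
\]
\end{theorem}

Let $D_{a,b}$ be obtained from $K_{a,b-1}$ by attaching a pendant edge to each vertex of the class of size $a$. It has $ab$ edges.

\begin{theorem}\label{thm3}
For all sufficiently large $k$ we have $\ex^{-1}(k,P_4)=\lfloor k^2/4\rfloor$. The extremal graphs are the graphs $D_{a,b}$ with $\{a,b\}=\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$ and, if $4\nmid k$, the graph $K_{\lfloor k/2\rfloor,\lceil k/2\rceil}$.
\end{theorem}

The hosts in both conjectures are complete multipartite. This feature holds for all trees.

\begin{theorem}\label{thm4}
For every tree $T$ that is not a star, the limit $c_T=\lim_{k\to\infty}\ex^{-1}(k,T)/k^2$ exists. There are complete multipartite graphs $G_k$ with $\ex(G_k,T)<k$ and $e(G_k)=(c_T-o(1))k^2$.
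\end{theorem}

The proofs combine a core reduction, the symmetrization of Motzkin and Straus \cite{MS}, and a minimum-degree stability theorem of Erd\H{o}s and Simonovits \cite{ES}. The reduction is a form of Simonovits's progressive induction \cite{Sim}. It is an analogue of the dense-core method of Fang, Lin and Zhai \cite{FLZ} for the spectral radius. As in Fang, Zhai and Zhang \cite{FZZ}, a strict gain at each step shows that a graph attaining an exact bound is its own core.

\section{Preliminaries}

Fix a tree $T$ that is not a star, and write $\ex(G)=\ex(G,T)$. A \emph{piece} of $G$ is a $T$-free subgraph. A vertex-disjoint union of pieces is a piece, so
\begin{equation}\label{eq:super}
\ex(G)\ge e(H)+\ex(G-V(H))\quad\text{for every piece }H.
\end{equation}
A minimal edge cover is a star forest, and hence a piece. Thus a graph without isolated vertices satisfies
\begin{equation}\label{eq:order}
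v(G)\le2\ex(G)\qquad\text{and}\qquad e(G)\le2\ex(G)^2 .
\end{equation}

Fix also a constant $c>0$. For a graph $G$ with $m$ edges, put
\[
N=N(G):=2\sqrt{cm}\qquad\text{and}\qquad \Phi(G):=\sqrt{m/c}-\ex(G).
\]
For $0<\eps<1/2$, call $G$ an \emph{$\eps$-core} if it has no isolated vertices and
\begin{equation}\label{eq:core}
\sum_{v\in V(H)}d_G(v)\ge(1-\eps)N\,e(H)\quad\text{for every piece $H$ with } v(H)\le1/\eps .
\end{equation}
We call the left-hand side the \emph{degree sum} of $H$.

\begin{lemma}\label{lem:reduction}
There is $m_0=m_0(c,\eps)$ with the following property. Suppose that $G$ has $m\ge m_0$ edges, has no isolated vertices, and is not an $\eps$-core. Then, by deleting at most $1/\eps$ vertices and then all isolated vertices, we can obtain a graph $G'$ of size $m'$ such that
\[
\Phi(G')\ge\Phi(G)+\eps/2\qquad\text{and}\qquad 0<\sqrt{m/c}-\sqrt{m'/c}\le\eps^{-2}.
\]
\end{lemma}

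\begin{proof}
Delete the vertices of a piece $H$ that violates \eqref{eq:core}, and put $w=e(H)$. Then $1\le w\le\eps^{-2}$ and $0<m-m'\le(1-\eps)Nw=O(\sqrt m)$. For large $m$ it follows that
\[
\sqrt{m/c}-\sqrt{m'/c}=\frac{m-m'}{\sqrt{cm}+\sqrt{cm'}}=(1+o(1))\frac{m-m'}{N}\le(1-\eps/2)w .
\]
By \eqref{eq:super}, $\ex(G')\le\ex(G)-w$. Hence $\Phi(G')-\Phi(G)\ge\eps w/2$.
\end{proof}

To \emph{reduce} a graph is to apply Lemma \ref{lem:reduction} until we reach an $\eps$-core or a graph with fewer than $m_0$ edges. We are free to enlarge $m_0$.

We use two classical theorems.

\begin{lemma}[Hajnal and Szemer\'edi \cite{HS}]\label{lem:HS}
If $\ell\mid n$, then every graph of order $n$ and minimum degree at least $(1-1/\ell)n$ contains $n/\ell$ vertex-disjoint copies of $K_\ell$.
\end{lemma}

\begin{lemma}[Erd\H{o}s and Simonovits \cite{ES}]\label{lem:ES}
Let $\chi(F)=t+1\ge3$, and suppose that $\chi(F-e)=t$ for some edge $e$. There is $\beta>0$ such that every $F$-free graph of sufficiently large order $n$ and minimum degree at least $(1-1/t-\beta)n$ is $t$-partite.
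\end{lemma}

The next lemma is a standard consequence of the regularity lemma.

\begin{lemma}\label{lem:clean}
Let $\eta>0$ and positive integers $b,h$ be given, and let $n$ be sufficiently large. Let $G$ be a graph of order $n$ whose vertices carry weights taking at most $b$ values. Then we can delete at most $\eta n^2$ edges to obtain a graph $G'$ with the following property. For every clique $v_1,\dots,v_r$ of $G'$ with $r\le h$, the graph $G$ contains a complete $r$-partite graph whose $i$th class consists of $h$ vertices of the same weight as $v_i$.
\end{lemma}

\begin{proof}
Take a $\xi$-regular partition with at least $1/\xi$ clusters, each inside one weight class, where $\xi\ll\eta,1/h$. Delete the edges that meet the exceptional set, lie inside a cluster, or lie in a pair that is irregular or has density below $\eta/2$. At most $\eta n^2$ edges are deleted. The vertices of a remaining clique lie in distinct clusters, any two of which form a regular pair of density at least $\eta/2$. The embedding lemma (the Key Lemma of \cite{KS}) gives the required subgraph.
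\end{proof}

\begin{lemma}[cf.\ Motzkin and Straus \cite{MS}]\label{lem:MS}
Let $G$ be a graph with positive vertex weights $z_v$, and let $\lambda$ be a linear function on $\mathbb R^{V(G)}$. The maximum of $2\sum_{uv\in E(G)}x_ux_v+\lambda(x)$ over all $x\ge0$ with $\sum_v z_vx_v=1$ is attained at a vector supported on a clique.
\end{lemma}

\begin{proof}
Take a maximizer of minimal support. If the support contains non-adjacent vertices $u,v$, then the function is affine in the direction $\mathbf e_u/z_u-\mathbf e_v/z_v$. We can move along this line, without lowering the function, until $x_u$ or $x_v$ vanishes. This is a contradiction.
\end{proof}

The following weighted Tur\'an inequality is the main tool for even paths. For $y\equiv0$ it is Tur\'an's bound.

\begin{lemma}\label{lem:weighted}
Let $t\ge2$, and let $G$ be a graph of order $n$ with vertex weights $y_v\ge0$. Suppose that
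\begin{equation}\label{eq:hyp}
\sum_{i=1}^r a_iy_{v_i}\ge t-|\{i:a_i=2\}|
\end{equation}
for every clique $v_1,\dots,v_r$ and every $a\in\{0,1,2\}^r$ with $\sum_i a_i=2t$. Then
\[
\frac{2e(G)}{n^2}\le1-\frac1t+\frac{2}{tn}\sum_v y_v .
\]
\end{lemma}

\begin{proof}
Let $f(x)=2\sum_{uv\in E(G)}x_ux_v-\frac2t\sum_v x_vy_v$. We show that $f(x)\le1-1/t$ for all $x\ge0$ with $\sum_v x_v=1$; the uniform vector then gives the lemma. By Lemma \ref{lem:MS}, some maximizer $x$ has a clique $\{1,\dots,r\}$ as its support. There $f(x)=1-\sum x_i^2-\frac2t\sum x_iy_i$, so we must prove that
\begin{equation}\label{eq:goal}
t\sum_i x_i^2+2\sum_i x_iy_i\ge1 .
\end{equation}
By the Lagrange condition, $tx_i+y_i$ has a common value $\mu$ on the support. The left-hand side of \eqref{eq:goal} equals $\mu+\sum x_iy_i$, so we are done if $\mu\ge1$.

If $\mu<1$, then $2tx_i<2$ for all $i$. The fractional parts of the numbers $2tx_i$ have an integer sum, so they form a convex combination of $0$--$1$ vectors with that sum. Hence there is a random vector $a$ with
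\[
a_i-\lfloor2tx_i\rfloor\in\{0,1\},\qquad \mathbb E\,a_i=2tx_i,\qquad \sum_i a_i=2t .
\]
Its entries lie in $\{0,1,2\}$, and $\mathbb P(a_i=2)=\max\{2tx_i-1,0\}\le t^2x_i^2$. Taking expectations in \eqref{eq:hyp} gives $2t\sum x_iy_i\ge t-t^2\sum x_i^2$, which is \eqref{eq:goal}.
\end{proof}

\section{Sharpness of Theorems \ref{thm1}--\ref{thm3}}

We use the following fact from the usual proof of Dirac's theorem.
\begin{itemize}
\item[$(*)$] If a longest path in a connected graph has $p\ge3$ vertices, and the degrees of its ends add up to at least $p$, then the graph has order $p$ and is Hamiltonian.
\end{itemize}
The first proposition is contained in \cite{GSTZ}. We include its short proof.

\begin{proposition}\label{prop:turan}
If $t\ge2$ and $G$ is $t$-partite of order $n$, then $\ex(G,P_{2t})\le(t-1)n$.
\end{proposition}

\begin{proof}
Let $H\subseteq G$ be $P_{2t}$-free. By induction on $n$, we may assume that $H$ has minimum degree at least $t$. By $(*)$, each component of $H$ has some order $p\le2t$. It therefore has at most $(1-1/t)p^2/2\le(t-1)p$ edges.
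\end{proof}

\begin{proposition}\label{prop:corona}
Let $K_n^\circ$ be obtained from $K_n$ by attaching a pendant edge to each vertex. Then $e(K_n^\circ)=\binom{n+1}2$ and $\ex(K_n^\circ,P_{2t+1})\le tn$ for all $t\ge1$.
\end{proposition}

\begin{proof}
Let $H\subseteq K_n^\circ$ be $P_{2t+1}$-free, and let $H_0=H\cap K_n$. Call a vertex of $K_n$ \emph{marked} if its pendant edge is in $H$. By induction on $n$, we may assume that every vertex of $K_n$ has degree at least $t+1$ in $H$. Thus, in $H_0$, marked vertices have degree at least $t$ and unmarked vertices have degree at least $t+1$.

Take a component of $H_0$ and a longest path in it, with $p$ vertices. Then $2\le p\le2t+1$. If $p=2$, then $t=1$ and both vertices are marked, which gives a $P_3$. So $p\ge3$. If $p=2t+1$, then both ends are unmarked. Hence $(*)$ applies in every case, and the component has order $p$ and a Hamilton cycle.

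If $p=2t+1$, no vertex of the component is marked. If $p=2t$, no two consecutive vertices of the cycle are marked, so at most $t$ are. If $p\le2t-1$, at most $p$ are marked. In each case $\binom p2$ plus the number of marked vertices is at most $tp$. Summing over the components gives $e(H)\le tn$.
\end{proof}

Take $n=\lfloor(k-1)/(t-1)\rfloor$ and the Tur\'an graph in Proposition \ref{prop:turan}, and take $n=\lceil k/t\rceil-1$ in Proposition \ref{prop:corona}. Together with \eqref{eq:g}, this gives the lower bounds on $\ex^{-1}(k,P_\ell)$ in Theorems \ref{thm1} and \ref{thm2}. In particular, $\ex^{-1}(k,P_{2t+1})\ge\binom\nu2$.

\begin{proposition}\label{prop:P4}
Let $a,b\ge2$. Then $\ex(D_{a,b},P_4)<a+b$. Also, $\ex(K_{a,b},P_4)\ge a+b$ if and only if $a=b$ and $a$ is even.
\end{proposition}

\begin{proof}
A connected bipartite $P_4$-free graph is a tree or a $4$-cycle. Thus $\ex(K_{a,b},P_4)\ge a+b$ exactly when $K_{a,b}$ has a $C_4$-factor. Any two of the added leaves of $D_{a,b}$ are at distance $4$, so each component of a $P_4$-free subgraph contains at most one of them. The size of such a component is therefore at most its number of vertices in $K_{a,b-1}$.
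\end{proof}

\section{The structure of large cores}\label{sec:cores}

From now until the end of Section \ref{sec:P4}, let $T=P_\ell$, let $s,t$ be as in Theorem \ref{thm1}, and let $c=1/(2st)$. Thus
\[
2m=stN^2\qquad\text{and}\qquad\Phi(G)=\sqrt{2stm}-\ex(G)=stN-\ex(G).
\]
Every subgraph of order at most $\ell$ is a piece. So is every star and every copy of $K_{s,q}$, as $2\le2s<\ell$. Choose constants
\[
1/m_0\ll\eps\ll\eta\ll\delta\ll1/\ell,
\]
and put $\gamma=\eta^{1/4}$. The constants implicit in $O(\eta)$, $O(\gamma^2)$, $O(\gamma)$ and $O(\delta)$ depend only on $\ell$. Those in $O(1)$ and $O(N)$ may also depend on the chosen constants.

In this section, $G$ is an $\eps$-core with $m\ge m_0$ edges and $\Phi(G)\ge-\ell$. We call such a graph a \emph{large core}. By \eqref{eq:order}, $v(G)\le KN$, where $K:=3st$. Define
\[
L=\{v:d(v)<N/3\},\qquad Q_0=\{v:d(v)\ge(1-\eta)sN\},\qquad n_0=|Q_0|.
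\]

\begin{lemma}\label{lem:low}
The set $L$ is independent, and every vertex of $G$ has $O(1)$ neighbors outside $Q_0$. Moreover, $e(G[Q_0])=m-O(N)$ and $N/2\le n_0\le tN/(1-\eta)$.
\end{lemma}

\begin{proof}
An edge inside $L$ has degree sum below $2N/3$. A star with $2K$ leaves in $L$ has degree sum below $KN+2KN/3=\frac56\cdot2KN$. Both contradict \eqref{eq:core}. So $L$ is independent, and every vertex has fewer than $2K$ neighbors in $L$.

Put $q=\lceil2K/\eta\rceil$, and suppose that some set $Z$ of $q(5K)^s$ vertices avoids $L\cup Q_0$. Each vertex of $Z$ has at least $N/4$ neighbors outside $Z$. Its neighborhood thus contains at least $(N/5)^s/s!$ of the at most $(KN)^s/s!$ subsets of $V(G)\setminus Z$ of size $s$. So one of these subsets has $q$ common neighbors in $Z$. The resulting $K_{s,q}$ has degree sum at most
\[
sKN+q(1-\eta)sN\le(1-\eta/2)N\cdot sq,
\]
contrary to \eqref{eq:core}. Hence only $O(1)$ vertices lie outside $L\cup Q_0$, and every vertex has $O(1)$ neighbors outside $Q_0$.

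It follows that $e(G[Q_0])=m-O(N)$. In particular $Q_0\ne\varnothing$, so $n_0\ge(1-\eta)sN-O(1)\ge N/2$. Finally, $(1-\eta)sNn_0\le2m=stN^2$.
\end{proof}

This already describes the cores for odd paths.

\begin{lemma}\label{lem:odd}
Let $\ell=2t+1$. Every $X\subseteq Q_0$ with $|X|\ge n_0/2$ satisfies
\[
\ex(G[X])\ge g_\ell(|X|)\ge t|X|-\binom{t+1}2 .
\]
\end{lemma}

\begin{proof}
Here $s=t$. By Lemma \ref{lem:low}, $G[Q_0]$ has minimum degree at least $(1-\eta)^2n_0-O(1)\ge(1-3\eta)n_0$. Write $|X|=q\ell+r$ with $0\le r<\ell$. Choose a $K_r$ in $X$ greedily, and cover the rest of $X$ by disjoint copies of $K_\ell$ using Lemma \ref{lem:HS}. This gives a piece with $g_\ell(|X|)=t|X|-r(\ell-r)/2$ edges.
\end{proof}

For the rest of the section let $\ell=2t$, so that $s=t-1\ge1$.

\begin{lemma}\label{lem:n0}
We have $n_0=(t+O(\gamma^2))N$.
\end{lemma}

\begin{proof}
For $v\in Q_0$, let $z_v$ be the least multiple of $\eta$ that is at least $d(v)/((1-\eta)N)$. Then $s\le z_v\le d(v)/N+O(\eta)$, and the weights take $O(1)$ values. By \eqref{eq:core}, every piece $H\subseteq G[Q_0]$ of order $2t$ satisfies $\sum_{v\in V(H)}z_v\ge e(H)$.

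Apply Lemma \ref{lem:clean} to $G[Q_0]$ with $h=2t$, and let $G'$ be the resulting graph. Take a clique $v_1,\dots,v_r$ of $G'$ and $a\in\{0,1,2\}^r$ with $\sum a_i=2t$. At most $2t$ of the $a_i$ are nonzero. So $G[Q_0]$ contains a complete multipartite graph whose $i$th class has $a_i$ vertices of weight $z_{v_i}$. It has order $2t$ and is therefore a piece. Hence
\[
\sum_i a_iz_{v_i}\ge\binom{2t}2-|\{i:a_i=2\}|=2st+t-|\{i:a_i=2\}| .
\]
Thus the weights $y_v=z_v-s\ge0$ satisfy \eqref{eq:hyp} in $G'$.

Put $\theta=tN/n_0$. Since $2m=stN^2$, Lemma \ref{lem:low} gives
\[
\frac{2e(G')}{n_0^2}\ge\frac st\,\theta^2-O(\eta)\qquad\text{and}\qquad\frac1{n_0}\sum_{v\in Q_0}y_v\le s\theta-s+O(\eta).
\]
Lemma \ref{lem:weighted} now yields $\theta^2\le1+2(\theta-1)+O(\eta)$. That is, $(\theta-1)^2=O(\eta)$.
\end{proof}

Let $F$ be the complete $t$-partite graph with classes of size two, and let $F^+$ be $F$ with an edge added inside one class. They have $2st$ and $2st+1$ edges, and all their copies are pieces. Put
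\[
Q=\{v:d(v)\ge(s-1/4)N\}\supseteq Q_0 .
\]

\begin{lemma}\label{lem:partition}
There is a partition $Q=V_1\cup\dots\cup V_t\cup U$ such that:

(i) each $V_i$ is independent, $\big||V_i|-N\big|\le\delta N$, and $|U|\le\delta N$;

(ii) each $v\in V_i$ has degree at most $(s+\delta)N$ and at most $\delta N$ non-neighbors in $Q\setminus V_i$;

(iii) each $u\in U$ has degree at most $(t+\delta)N$ and at most $\delta N$ non-neighbors in $Q$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:n0},
\[
\sum_{v\in Q_0}\big(d(v)-(1-\eta)sN\big)\le stN^2-(1-\eta)sNn_0=O(\gamma^2)N^2,
\]
and all the terms are nonnegative. So the set $Q_1=\{v\in Q_0:d(v)\le(s+\gamma)N\}$ contains all but $O(\gamma)N$ vertices of $Q_0$. Since $Q\cap L=\varnothing$, the proof of Lemma \ref{lem:low} shows that $|Q\setminus Q_0|=O(1)$. Hence $|Q\setminus Q_1|=O(\gamma)N$.

A copy of $F^+$ in $Q_1$ would have degree sum at most $2t(s+\gamma)N$, contrary to \eqref{eq:core}. The graph $G[Q_1]$ has order $(t+O(\gamma))N$ and minimum degree at least $(s-O(\gamma))N$. By Lemma \ref{lem:ES}, it splits into independent sets $A_1,\dots,A_t$. The minimum degree gives $|A_i|\le(1+O(\gamma))N$ for all $i$, and therefore $|A_i|=(1+O(\gamma))N$. It follows that each vertex of $A_i$ has $O(\gamma)N$ non-neighbors in $Q_1\setminus A_i$.

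Now let $v\in Q\setminus Q_1$, and choose $i$ with $d_{A_i}(v)$ minimum. The vertex $v$ has at most $(5/4+O(\gamma))N$ non-neighbors in $Q_1$. As $5/4<4/3$, we have $d_{A_j}(v)\ge N/3$ for all $j\ne i$. So for any $u\in A_i$ we can greedily choose two vertices from each $A_j$, $j\ne i$, to form a copy of $F$ with $\{u,v\}$ as a class.

If $v$ has a neighbor in $A_i$, take it as $u$. We get a copy of $F^+$, and \eqref{eq:core} gives
\[
d(v)\ge(1-\eps)(2st+1)N-(2t-1)(s+\gamma)N=(t-O(\gamma))N .
\]
In this case put $v$ in $U$. Otherwise the copy of $F$ gives $d(v)\ge(s-O(\gamma))N$ in the same way, and we assign $v$ to the index $i$. Let $V_i$ consist of $A_i$ and the vertices assigned to $i$.

Every vertex has $O(1)$ neighbors outside $Q$, and $|Q|=(t+O(\gamma))N$. This gives (iii). A vertex of $V_i$ has degree at least $(s-O(\gamma))N$ and no neighbor in $A_i$, while $|Q\setminus A_i|=(s+O(\gamma))N$. This gives (ii). The bounds on the sizes in (i) follow from $|Q\setminus Q_1|=O(\gamma)N$. Finally, by (ii), an edge inside $V_i$ would extend greedily to a copy of $F^+$ with degree sum at most $2t(s+\delta)N$, contrary to \eqref{eq:core}.
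\end{proof}

\begin{lemma}\label{lem:cover}
Let $S,X\subseteq Q$ with $|S|\le\ell$ and $|X|\le\ell\delta N$. Then there is a set $W$ with $(X\cup U)\setminus S\subseteq W\subseteq Q\setminus S$ and $\ex(G[W])\ge s|W|+|U\setminus S|$.
\end{lemma}

\begin{proof}
Treat the vertices $v\in(X\cup U)\setminus S$ one at a time. If $v\in V_i$, extend it to a copy of $F$ with one class in each $V_j$. If $v\in U$, extend it to a copy of $F^+$ in which one class consists of $v$ and a neighbor in $V_1$, and the other classes lie in $V_2,\dots,V_t$. Always choose the new vertices outside $S\cup X$ and outside the earlier copies. By Lemma \ref{lem:partition}, only $O(\delta)N$ vertices of $V_j$ are unavailable at each choice, so this is possible. Let $W$ be the set of vertices used.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
We first show that $\Phi(G)\le O(1)$ for every large core $G$.

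\medskip\noindent\textbf{Case 1.} $\ell=2t+1$.

By Lemma \ref{lem:low}, $m\le n_0^2/2+O(n_0)$, so $\sqrt{2stm}\le tn_0+O(1)$. By Lemma \ref{lem:odd}, $\ex(G)\ge tn_0-O(1)$.

\medskip\noindent\textbf{Case 2.} $\ell=2t$.

Put $n=|Q|$ and $j=|U|$. Choose sets $S_1\subseteq V_1$ and $S_2\subseteq V_2$ of size $s$, and let $S=S_1\cup S_2$. Let $X$ consist of the vertices of $V_1$ with a non-neighbor in $S_2$ and the vertices of $V_2\cup\dots\cup V_t$ with a non-neighbor in $S_1$. Then $|X|\le2s\delta N$. Take $W$ from Lemma \ref{lem:cover}. Join each vertex of $Q\setminus(W\cup S)$ to $S_2$ if it lies in $V_1$, and to $S_1$ otherwise. This forms two disjoint pieces outside $W$, so
\[
\ex(G)\ge s|W|+j+s(n-|W|-2s)=sn+j-2s^2 .
\]
On the other hand, the sets $V_i$ are independent, so
\[
e(G[Q])\le\frac{s}{2t}(n-j)^2+j(n-j)+\frac{j^2}2\le\frac{(s(n-j)+tj)^2}{2st}=\frac{(sn+j)^2}{2st}.
\]
Since $m=e(G[Q])+O(n)$, we get $\sqrt{2stm}\le sn+j+O(1)$.

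\medskip
Now let $G$ be any graph with $\Phi(G)\ge0$, and reduce it to $G^*$. Then $\Phi(G)\le\Phi(G^*)$. Either $G^*$ is a large core, or $\Phi(G^*)\le\sqrt{2stm_0}$. So there is a constant $C_\ell$ such that
\begin{equation}\label{eq:bounded}
\Phi(G)\le C_\ell\quad\text{for every graph }G .
\end{equation}
This is the first assertion. It implies $\ex^{-1}(k,P_\ell)\le(k+C_\ell)^2/(2st)$, and Propositions \ref{prop:turan} and \ref{prop:corona} give the lower bound.
\end{proof}

By \eqref{eq:bounded} and Lemma \ref{lem:reduction}, the reduction of a graph $G$ with $\Phi(G)\ge-\ell$ takes $O(1)$ steps. If $e(G)$ is sufficiently large, it therefore ends in a large core $G^*$ with
\begin{equation}\label{eq:few}
\sqrt{e(G^*)}\ge\sqrt{e(G)}-O(1).
\end{equation}

\section{Proof of Theorem \ref{thm2}}

Let $\ell=2t+1$, and let $k$ be large. It remains to show that a graph $G$ with $\ex(G)<k$ has at most $\binom\nu2+O(1)$ edges. We may assume that $e(G)\ge\binom\nu2$. Then $\sqrt{2t^2e(G)}\ge t(\nu-1)\ge k-t$, so $\Phi(G)\ge-\ell$.

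\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Reduce $G$ to a large core $G^*$, and let $Q_0$ and $n_0$ refer to $G^*$. By \eqref{eq:few} and Lemma \ref{lem:low},
\begin{equation}\label{eq:k}
k\le\sqrt{2t^2e(G^*)}+O(1)\le tn_0+O(1).
\end{equation}
We now work in $G$. Put $R=V(G)\setminus Q_0$. Only $O(1)$ vertices outside $G^*$ have a neighbor in $G^*$. So by Lemma \ref{lem:low} there is a positive integer $D=O(1)$ with $d_R(v)\le D$ for all $v\in Q_0$.

Define the \emph{gain} of a piece $H$ to be $e(H)-t|V(H)\cap Q_0|$.

\begin{claim}\label{cl:gain}
There is a positive integer $C=O(1)$ such that every piece with at most $n_0/2$ vertices in $Q_0$ has gain less than $C$.
\end{claim}

\begin{proof}
By \eqref{eq:super} and Lemma \ref{lem:odd}, $k>e(H)+t(n_0-|V(H)\cap Q_0|)-\binom{t+1}2$. Now apply \eqref{eq:k}.
\end{proof}

In particular $\ex(G[R])<C$, so $e(G[R])=O(1)$ by \eqref{eq:order}.

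Take a maximal family of disjoint copies of $K_\ell$ that each have exactly one vertex in $R$. Each copy has gain $t$, so by Claim \ref{cl:gain} their number $j$ is less than $C$. Let $Q'\subseteq Q_0$ and $R'\subseteq R$ be the sets of uncovered vertices, and put $n=n_0+j=|Q'|+\ell j$. By Lemma \ref{lem:odd},
\[
k>j\binom\ell2+g_\ell(|Q'|)=g_\ell(n),
\]
and hence $n\le\nu$. Let $\mu$ be the number of non-adjacent pairs in $Q'$. Only $O(1)$ edges lie inside $R$ or join $Q_0\setminus Q'$ to $R'$. Therefore
\begin{equation}\label{eq:count}
e(G)\le\binom n2-\mu+e(Q',R')+O(1).
\end{equation}

For $i=1,2$, let $Y_i=\{v\in Q':d_{R'}(v)\ge i\}$. An \emph{$i$-crown} is a copy of $K_{2t-1}$ in $Q'$ with $i$ pendant edges at each vertex, all the leaves being distinct vertices of $R'$. A path in an $i$-crown has at most $2t+1$ vertices. So an $i$-crown is a piece, and its gain is
\[
\binom{2t-1}2+i(2t-1)-t(2t-1)=(i-1)(2t-1).
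\]

\begin{claim}\label{cl:crown}
Let $i\in\{1,2\}$, and let $h=O(1)$ be a positive integer. If $G$ does not contain $h$ disjoint $i$-crowns, then $D|Y_i|\le\mu+O(1)$.
\end{claim}

\begin{proof}
Put $p=2tD\cdot(2t-1)h$, and suppose that $Y_i$ contains a clique of order $p$. By the maximality of our family, each vertex of $R'$ has fewer than $2t$ neighbors in this clique. So each vertex of the clique shares a neighbor in $R'$ with fewer than $2tD$ others. We can thus greedily select $(2t-1)h$ of its vertices with pairwise disjoint neighborhoods in $R'$. They give $h$ disjoint $i$-crowns, a contradiction.

Hence $G[Y_i]$ is $K_p$-free. Tur\'an's theorem gives $\mu\ge|Y_i|^2/(2p)-|Y_i|/2\ge D|Y_i|-O(1)$.
\end{proof}

By Claim \ref{cl:gain}, there are no $C$ disjoint $2$-crowns. So Claim \ref{cl:crown} gives
\[
e(Q',R')\le|Q'|+D|Y_2|\le n+\mu+O(1).
\]
By \eqref{eq:count}, $e(G)\le\binom{n+1}2+O(1)$. This suffices if $n\le\nu-1$.

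Suppose that $n=\nu$, so that $tn\ge k$. Assume that there are $2t$ disjoint $1$-crowns. As $2t-1$ and $\ell$ are coprime, there is $b\in\{0,\dots,2t\}$ with $b(2t-1)\equiv|Q'|\pmod\ell$. Take the $j$ copies of $K_\ell$ and $b$ of the crowns, and apply Lemma \ref{lem:odd} to the rest of $Q'$. Since $g_\ell(x)=tx$ when $\ell\mid x$, we obtain a piece with $t\ell j+t|Q'|=tn\ge k$ edges. This is impossible. So Claim \ref{cl:crown} gives $e(Q',R')\le D|Y_1|\le\mu+O(1)$, and \eqref{eq:count} yields $e(G)\le\binom\nu2+O(1)$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec:P4}

Here $s=1$, $t=2$ and $\Phi(G)=2\sqrt{e(G)}-\ex(G)$. By Proposition \ref{prop:P4}, the graphs listed in Theorem \ref{thm3} satisfy $\ex(G)<k$, and they have $\lfloor k^2/4\rfloor$ edges.

\begin{proof}[\bf Proof of Theorem \ref{thm3}]
First let $G$ be a large core, and put $k=\ex(G)+1$. We show that $e(G)\le\lfloor k^2/4\rfloor$, with equality only for the listed graphs. Write $A=V_1$ and $B=V_2$ for the classes in Lemma \ref{lem:partition}, and put $a=|A|$, $b=|B|$, $j=|U|$. Let $Y_A\subseteq A$ and $Y_B\subseteq B$ consist of the vertices with a neighbor in $L$.

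\begin{claim}\label{cl:local}
We have $V(G)=Q\cup L$, and the following hold:

(i) each vertex of $L$ has at most one neighbor in $A$ and at most one in $B$;

(ii) $d_L(v)\le1$ for $v\in A\cup B$, and $d_L(u)\le2$ for $u\in U$;

(iii) there is no edge between $Y_A$ and $Y_B$;

(iv) if $u\in U$ and $d_L(u)=2$, then $u$ has no neighbor in $Y_A\cup Y_B$.
\end{claim}

\begin{proof}
Let $v\notin Q$, so that $d(v)<3N/4$. Two neighbors of $v$ in $A$ would have a common neighbor in $B$. This gives a $4$-cycle with degree sum below $(15/4+3\delta)N$, contrary to \eqref{eq:core}. The same holds with $A$ and $B$ exchanged. Hence $d(v)\le2+|U|+O(1)\le2\delta N$. So $v\in L$, and (i) holds.

If (ii) fails, there is a star with two edges and degree sum at most $(1+5\delta)N$, or a star with three edges and degree sum at most $(2+7\delta)N$. If (iii) fails, there is a path or triangle with three edges and degree sum at most $(2+6\delta)N$. If (iv) fails for a neighbor $x$ of $u$, take $ux$, the two edges from $u$ to $L$, and the edge from $x$ to $L$. They form a double star or a graph of order four. This is a piece with four edges and degree sum at most $(3+8\delta)N$. Each of these contradicts \eqref{eq:core}.
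\end{proof}

\begin{claim}\label{cl:span}
We have $a+b+2j\le k$. If $L\ne\varnothing$, then $a+b+2j\le k-1$.
\end{claim}

\begin{proof}
Take an edge $xy$ with $x\in A$ and $y\in B$. Apply Lemma \ref{lem:cover} with $S=\{x,y\}$, where $X$ consists of the non-neighbors of $x$ in $B$ and of $y$ in $A$. Then $Q\setminus W$ is spanned by a double star with centers $x$ and $y$. Hence
\[
k-1\ge|W|+j+(|Q\setminus W|-1)=a+b+2j-1 .
\]
If $Y_A\cup Y_B\ne\varnothing$, choose $x$ or $y$ in this set. Adding its edge to $L$ to the double star improves the bound by one.

Otherwise, if $L\ne\varnothing$, some $u\in U$ has a neighbor $v\in L$, because $L$ is independent. Take a triangle $uxy$ with $x\in A$ and $y\in B$. Apply Lemma \ref{lem:cover} with $S=\{u,x,y\}$, where $X$ is the set of non-neighbors of $u$ in $Q$. The star with center $u$ on $(Q\setminus W)\cup\{v\}$, together with the edge $xy$, is $P_4$-free. So
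\[
k-1\ge|W|+(j-1)+(|Q\setminus W|+1)=a+b+2j . \qedhere
\]
\end{proof}

Put $p=|Y_A|$ and $q=|Y_B|$, and assume by symmetry that $p\ge q$. By Claim \ref{cl:local}(iii),
\begin{equation}\label{eq:P4}
e(G[Q])\le ab-pq+j(a+b)+\binom j2=(a+j)(b+j)-\binom{j+1}2-pq .
\end{equation}

\noindent\textbf{Case 1.} $L=\varnothing$.

By \eqref{eq:P4} and Claim \ref{cl:span}, $e(G)\le\lfloor k^2/4\rfloor$. Equality forces $j=0$ and $G=K_{\lfloor k/2\rfloor,\lceil k/2\rceil}$. Then $4\nmid k$ by Proposition \ref{prop:P4}.

\medskip\noindent\textbf{Case 2.} $L\ne\varnothing$.

By Claim \ref{cl:local}(ii), at most $p+q+2j$ edges meet $L$. If $q\ge1$, then $p+q-pq\le1$. So in all cases $p+q-pq\le a$, with equality only if $p=a$ and $q=0$. By \eqref{eq:P4} and Claim \ref{cl:span},
\[
e(G)\le(a+j)(b+j)-\binom{j+1}2+a+2j=(a+j)(b+j+1)-\binom j2\le\Big\lfloor\frac{k^2}4\Big\rfloor .
\]
Suppose that equality holds. Then $Y_A=A$, $Y_B=\varnothing$, $A$ is complete to $B$, and $d_L(u)=2$ for all $u\in U$. Every vertex of $U$ has a neighbor in $A$, so Claim \ref{cl:local}(iv) gives $U=\varnothing$. By Claim \ref{cl:local}(i), every vertex of $L$ is a leaf. Thus $G=D_{a,b+1}$ and $\{a,b+1\}=\{\lfloor k/2\rfloor,\lceil k/2\rceil\}$.

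\medskip
In particular, every large core satisfies $\Phi\le1$. Now let $k$ be large, and let $G$ be any graph with $\ex(G)<k$ and $e(G)\ge\lfloor k^2/4\rfloor$. Then
\[
\Phi(G)\ge\sqrt{k^2-1}-(k-1)\ge1-1/k .
\]
By \eqref{eq:few}, $G$ reduces to a large core $G^*$. If the reduction took at least one step, then $\Phi(G^*)\ge1-1/k+\eps/2>1$, which is impossible. So $G$ is itself a large core, and
\[
\lfloor k^2/4\rfloor\le e(G)\le\lfloor(\ex(G)+1)^2/4\rfloor .
\]
Hence $\ex(G)+1=k$, equality holds, and $G$ is one of the listed graphs.
\end{proof}

\section{Proof of Theorem \ref{thm4}}

Let $T$ be a tree that is not a star. Define $N$, $\Phi$ and $\eps$-cores using
\[
c=\limsup_{k\to\infty}\ex^{-1}(k,T)/k^2 .
\]
We have $c\le2$ by \eqref{eq:order}, and $c>0$ because $\ex(K_n)\le v(T)n$. In this section, the constants implicit in $O(\cdot)$ depend only on $T$.

\begin{proof}[\bf Proof of Theorem \ref{thm4}]
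Fix a small $\eta>0$, put $p=\lceil1/\eta\rceil$, and let $0<\eps<1/p$.

By the definition of $c$, all graphs with at most $m$ edges have $\Phi\le o(\sqrt m)$. Also, there is a sequence of graphs of size $m\to\infty$ with $\Phi\ge-o(\sqrt m)$. By Lemma \ref{lem:reduction}, reducing these graphs takes $o(\sqrt m)$ steps and loses $o(m)$ edges. So there is an $\eps$-core $G$ of arbitrarily large size $m$ with $\ex(G)\le2\sqrt{m/c}$. By \eqref{eq:order}, its order $n$ is $\Theta(\sqrt m)=\Theta(N)$.

Let $z_v$ be the least multiple of $\eta$ that is at least $d(v)/((1-\eps)N)$. Then $\eta\le z_v=O(1)$ and
\[
\sum_v z_v\le\frac{2m}N+O(\eta)n=(1+O(\eta))\sqrt{m/c}.
\]
Apply Lemma \ref{lem:clean} with $h=\lfloor1/\eps\rfloor\ge p$. The resulting graph $G'$ has at least $(1-O(\eta))m$ edges. For a uniformly random set $S$ of $p$ vertices,
\begin{align*}
\mathbb E\,e(G'[S])&\ge(1-O(\eta))\frac{p^2}{n^2}\,m,\\
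\mathbb E\Big(\sum_{v\in S}z_v\Big)^2&\le\frac{p^2}{n^2}\Big(\sum_v z_v\Big)^2+O(p)\le(1+O(\eta))\frac{p^2}{n^2}\cdot\frac mc .
\end{align*}
So some $S$ satisfies $e(G'[S])\ge(c-O(\eta))(\sum_{v\in S}z_v)^2$. Apply Lemma \ref{lem:MS} to $G'[S]$ with $\lambda=0$, and compare the maximizer with the constant vector. We get a clique of $r\le p$ vertices, with weights $z_1,\dots,z_r$, and numbers $x_i\ge0$ such that
\begin{equation}\label{eq:x}
\sum_i x_iz_i=1\qquad\text{and}\qquad\sum_{i<j}x_ix_j\ge c-O(\eta).
\end{equation}
Let $H$ be any $T$-free graph of order at most $1/\eps$ that is partitioned into independent sets of sizes $a_1,\dots,a_r$. By Lemma \ref{lem:clean}, $G$ contains a copy of $H$ in which the $i$th set consists of vertices of weight $z_i$. So \eqref{eq:core} gives
\begin{equation}\label{eq:dual}
e(H)\le\sum_i a_iz_i .
\end{equation}

Now let $\eps\to0$ with $\eta$ fixed. We have $r\le p$, $\eta\le z_i=O(1)$ and $x_i\le1/\eta$. So along a subsequence $r$ is constant and all $x_i,z_i$ converge. The limits satisfy \eqref{eq:x}, and they satisfy \eqref{eq:dual} with no restriction on the order of $H$.

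Consider the complete multipartite graph with classes of sizes $\lfloor(k-1)x_i\rfloor$. By \eqref{eq:x} and \eqref{eq:dual}, its $T$-free subgraphs have at most $k-1$ edges, and for large $k$ it has at least $(c-O(\eta))k^2$ edges. Since $\eta$ is arbitrary, the theorem follows with $c_T=c$.
\end{proof}

\section{Concluding remarks}

The proof of \eqref{eq:bounded} uses only pieces whose components are stars, copies of $K_{s,q}$, or graphs of order at most $\ell$. These contain no tree $T$ with $\ell$ edges whose color classes differ in size by at most one. Hence $\ex^{-1}(k,T)\le k^2/(2st)+O(k)$ for every such tree. The recently proved Erd\H{o}s--S\'os conjecture (see \cite{Cum} for an exposition) states that $\ex(K_n,T)\le(\ell-1)n/2$. For odd $\ell$ this gives a matching lower bound. Thus $\ex^{-1}(k,T)=k^2/(2t^2)+O(k)$ for every tree with $t+1\ge2$ vertices in each color class.

For even paths of length at least six, we have not determined the linear term. Lemma \ref{lem:partition} describes a large core up to $O(k)$ edges. Theorems \ref{thm2} and \ref{thm3} show that divisibility and pendant edges can both matter at this order.

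\begin{prob}
For $t\ge3$, determine $\ex^{-1}(k,P_{2t})$ up to an additive constant. More generally, evaluate the constant $c_T$ of Theorem \ref{thm4} for every tree $T$ that is not a star.
\end{prob}

\end{document}
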